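\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}
\parindent0em
\parskip1em

\title{On fibrations and varieties of Hilbert type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a variety carry one or several fibrations, and let a set of rational points be large in every fiber that it meets.
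We give a necessary and sufficient condition for this set to be thin.
The fibers may have any dimension and need not be of Hilbert type, and nothing is assumed about the bases.
We apply this to varieties fibered in homogeneous spaces and in abelian varieties.
We also show that unirational algebraic groups over Hilbertian fields of imperfection degree at most one are of Hilbert type,
and that this fails in degree two.
\end{abstract}

\section{Introduction}

A variety $X$ over a field $K$ is of Hilbert type if $X(K)$ is not thin, and it has the weak Hilbert property if $X(K)$ is not strongly thin
(the definitions are collected in Section~\ref{sec:background}).
Bary-Soroker, Fehm and Petersen \cite[Theorem 1.1]{BFP} proved that $X$ is of Hilbert type
if it has a dominant morphism to a variety $S$ whose fibers over a non-thin subset of $S(K)$ are of Hilbert type.
Both hypotheses are restrictive.
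Over a number field, the one on the fibers excludes all smooth projective varieties that are not geometrically simply connected \cite{CZ}.
The one on the base can be as hard to verify as the conclusion.

Javanpeykar \cite{Jav} and Luger \cite{Luger} keep the hypothesis on the fibers,
ask only that the subset of $S(K)$ be not strongly thin, and obtain the weak Hilbert property.
That property is also known for products over finitely generated fields of characteristic zero \cite[Theorem 1.9]{CDJLZ},
and for smooth proper morphisms over a base of Hilbert type when the generic fiber has it \cite{Petersen}.
In another direction, Corvaja and Zannier \cite{CZ} introduced the idea of moving a point alternately along two fibrations.
It was developed for surfaces covered by curves of genus at most one in \cite{Demeio,Streeter,GM,DSW}. See \cite{FJ} for a survey.

Our main result uses this idea to relax both hypotheses, in every dimension.
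By a {\em fibration} we mean a dominant morphism of $K$-varieties with geometrically integral generic fiber.
Let $V$ be a normal $K$-variety and $x\in V(K)$.
We call a subset of $V(K)$ {\em thin relative to $x$} if its points outside some proper closed subset lift to finitely many covers of $V$,
each of which is ramified or has no rational point above $x$.

\begin{thm}\label{main}
Let $K$ be a field, $X$ a normal $K$-variety and $\Gamma\subseteq X(K)$.
Let $f_j\colon X\to S_j$, $j=1,\dots,r$, be fibrations, each of one of the following types.
\begin{itemize}
\item[{\rm (H)}] For every $x\in\Gamma$, the fiber $V$ through $x$ is a $K$-variety in which $\Gamma\cap V$ is not thin.
\item[{\rm (W)}] The characteristic is zero, and for every $x\in\Gamma$, the fiber $V$ through $x$ is a normal $K$-variety in which $\Gamma\cap V$ is not thin relative to $x$.
\end{itemize}
Call a cover of $X$ {\em admissible} if it comes from $S_j$ for each $f_j$ of type {\rm (H)},
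and is \'etale over the generic fiber of each $f_j$ of type {\rm (W)}.

Then $\Gamma$ is thin if and only if its points outside some proper closed subset lift to finitely many admissible covers of degree $\geq2$.
It is strongly thin if and only if the same holds with ramified admissible covers.
\end{thm}

One fibration of type (H) gives back the theorem of \cite{BFP} and its variants in \cite{Jav,Luger}, see Remark~\ref{rem:old}.
Type (W) allows as fibers all abelian varieties with dense rational points over a finitely generated field of characteristic zero, see Lemma~\ref{lem:abelian}.
With several fibrations, there may be no ramified admissible cover at all:

\begin{coro}\label{cor:divisors}
In the situation of Theorem~\ref{main}, assume that $X$ is smooth and that each prime divisor of $X$ dominates at least one $S_j$.
If $\Gamma$ is dense, then it is not strongly thin.
\end{coro}

For homogeneous fibers we can construct $\Gamma$ over a finite extension, so that no arithmetic hypothesis remains.
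A {\em linear homogeneous space} will mean a homogeneous space of a connected linear algebraic group with connected geometric stabilizers.

\begin{thm}\label{thm:potential}
Let $K$ be a Hilbertian field of characteristic zero, and let $f_j\colon X\to S_j$, $j=1,\dots,r$, be fibrations.
\begin{itemize}
\item[{\rm (a)}] Assume that each generic fiber is a linear homogeneous space and that $\bigcap_jK(S_j)=K$ in $K(X)$.
Then $X_L$ is of Hilbert type for some finite extension $L/K$.
\item[{\rm (b)}] Assume that $K$ is finitely generated, that $X$ is smooth and projective, and that each prime divisor of $X$ dominates some $S_j$.
If each generic fiber is a linear homogeneous space or a torsor under an abelian variety,
then $X_L$ has the weak Hilbert property for some finite extension $L/K$.
\end{itemize}
\end{thm}

A single fibration of type (W) is also of use.
Suppose that the generic fiber is a torsor under an abelian variety whose $\ell$-torsion is irreducible for every prime $\ell$.
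Theorem~\ref{thm:rank} then says exactly when $X$ is of Hilbert type, in terms of the ranks of the fibers and the specialization of torsors.
We do not prove that the weak Hilbert property passes from base and fibers to the total space; Remark~\ref{rem:jump} explains what that would entail.

One would like the admissible covers to be irrelevant when all the $f_j$ are of type (H), $\Gamma=X(K)$ is dense and $\bigcap_jK(S_j)=K$.
Theorem~\ref{thm:potential}(a) confirms this for homogeneous fibers after a finite extension.
Over $\Qq$ itself it would solve the inverse Galois problem (Remark~\ref{rem:IGP}), and we leave that case open.
Over general fields we show that it is false.
The counterexample is an algebraic group, and we determine the imperfection degree at which such groups first appear.
This extends the result of \cite[Section 4]{BFP} on linear groups over perfect Hilbertian fields, which builds on \cite{CTS}.

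\begin{thm}\label{thm:groups}
Let $p$ be a prime.
\begin{itemize}
\item[{\rm (a)}] If $K$ is a Hilbertian field of characteristic $p$ with $[K:K^p]\leq p$,
then every unirational algebraic group over $K$ is of Hilbert type.
\item[{\rm (b)}] Over the rational function field $K=\Ff_p(a,b)$ there is a commutative algebraic group that is not of Hilbert type,
although it is the quotient of a $K$-rational group by $\Zz/p\Zz$ and is generated by three $K$-rational subgroups.
\end{itemize}
\end{thm}

\section{Background}\label{sec:background}

A {\em $K$-variety} is a geometrically integral separated $K$-scheme of finite type. Density refers to the Zariski topology,
and $K_s\subseteq\bar K$ are separable and algebraic closures of $K$.
We use freely that geometric irreducibility, integrality and normality of fibers are constructible properties \cite[9.7.7, 9.9.4]{EGA}.

Let $X$ be a normal $K$-variety.
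A {\em cover} of $X$ is a finite, surjective, generically \'etale morphism $Y\to X$ with $Y$ normal and integral.
It is {\em ramified} if it is not \'etale.
A point of $X(K)$ {\em lifts} to a family of covers if it is the image of a $K$-point of one of them.
A cover with a $K$-point is geometrically integral.
Given a fibration $X\to S$, the cover $Y$ {\em comes from $S$} if $K(Y)=K(X)F'$ for a finite separable extension $F'$ of $K(S)$.
In this case $Y$ is \'etale over the generic fiber.

A subset of $X(K)$ is {\em thin} if its points outside some proper closed subset lift to finitely many covers of degree $\geq 2$.
It is {\em strongly thin} if these covers can be taken ramified.
So strongly thin implies thin relative to any given point, which in turn implies thin.
Thinness can be tested on any dense open subset, and this defines it for varieties that are not normal.
We need two standard facts, cf.~\cite[Chapter 3]{Serre} and \cite[Proposition 7.13]{CTS}.
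\begin{itemize}
\item[(T1)] If a finite \'etale $K(S)$-scheme has no $K(S)$-point, then its specialization at $s\in S(K)$ has no $K$-point for $s$ outside a thin set.
\item[(T2)] If a dominant morphism of $K$-varieties has geometrically irreducible generic fiber, then preimages of thin sets are thin.
\end{itemize}

Let $Z\to X$ be a Galois cover with group $G$, \'etale over $x\in X(K)$, and let $z\in Z(K_s)$ lie above $x$.
The {\em decomposition group} $D_z$ consists of those $g\in G$ for which $gz$ is conjugate to $z$ over $K$.
We have $D_{gz}=gD_zg^{-1}$.
For a subgroup $H\leq G$, the image of $z$ in $Z/H$ is $K$-rational if and only if $D_z\subseteq H$.

The following consequence of \cite{CDJLZ} is also recorded in \cite[Lemma 2.2]{Xu}.

\begin{lemm}\label{lem:abelian}
Let $K$ be finitely generated of characteristic zero, and let $V$ be a torsor under an abelian variety over $K$ with $V(K)$ dense.
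Then $V(K)$ is not thin relative to any $x\in V(K)$.
\end{lemm}

\begin{proof}
Take $x$ as the origin.
An \'etale cover of degree $n$ with a $K$-point is a translate of an isogeny, so the points that lift to it form a union of cosets of $nV(K)$.
Hence, given finitely many \'etale covers to which $x$ does not lift, there is $m\geq1$ such that no point of the dense subgroup $\Omega=mV(K)$ lifts to them.
By \cite[Theorem 1.3]{CDJLZ}, given a dense subgroup $\Omega$ and finitely many ramified covers,
some coset in $\Omega$ of a subgroup of finite index contains no point that lifts to them. This coset is dense.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main step is to enlarge a decomposition group by moving inside a fiber, without losing any of its elements.

\begin{lemm}\label{lem:move}
Let $X$ be a normal $K$-variety, $\Gamma\subseteq X(K)$, and $f\colon X\to S$ a fibration of type {\rm (H)} or {\rm (W)}.
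Let $Z\to X$ be a Galois cover with group $G$, \'etale over the dense open subset $X^\circ$.
Then there are a normal subgroup $N$ of $G$ and a dense open $U\subseteq S$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] If $N\subseteq H\leq G$, then $Z/H$ comes from $S$ in type {\rm (H)}, and is \'etale over the generic fiber of $f$ in type {\rm (W)}.
\item[{\rm (ii)}] Let $x\in\Gamma\cap X^\circ$ with $f(x)\in U$, let $z\in Z(K_s)$ lie above $x$, and let $V$ be the fiber through $x$.
Then the points $y\in\Gamma\cap V\cap X^\circ$ with $D_w\supseteq D_zN$ for some $w$ above $y$ are dense in $V$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\eta$ be the generic point of $S$, put $F=K(S)$, and let $F'$ be the separable closure of $F$ in $K(Z)$.
The field $F'$ is stable under $G$ and $F'\cap K(X)=F$. So $F'/F$ is Galois and $G\to\Gal(F'/F)$ is surjective. Let $M$ be the kernel.
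Choose a smooth dense open $U\subseteq S$ such that the normalization $T$ of $U$ in $F'$ is \'etale over $U$
and the fibers of $Z_U\to T$ are geometrically irreducible.

In type (H) we put $N=M$. Its fixed field is $K(X)F'$, which gives (i).

In type (W), let $I$ be the set of elements of $G$ that fix a geometric point of $Z_\eta$, and let $N$ be the subgroup generated by $I$.
It is normal, and $G/N$ acts freely on the geometric points of $Z_\eta/N$, which gives (i).
Since $G/M$ acts freely on the geometric points of $T_\eta$, we have $N\subseteq M$.
For $g\in I$, the fixed locus of $g$ in $Z_U$ dominates $T$.
We shrink $U$ so that each of these loci maps onto $T$.
As the characteristic is zero, we may also assume that the fibers of $Z_U\to T$ are normal.

Now let $x,z,V$ be as in (ii), and put $V^\circ=V\cap X^\circ$.
Let $\tau$ be the closed point of $T$ below $z$, let $W$ be the fiber of $Z_U$ over $\tau$, and let $G_\tau\leq G$ be the stabilizer of $\tau$.
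Then $G_\tau$ contains $M$ and $D_z$.
The scheme $W$ is irreducible, and it is open and closed in $Z\times_XV$.
Hence it restricts to an irreducible $G_\tau$-torsor $W^\circ\to V^\circ$.

In type (H), the points that lift to $W^\circ/H$ for some proper subgroup $H$ of $G_\tau$ form a thin subset of $V$.
The remaining points $y$ of $\Gamma\cap V^\circ$ are therefore dense.
They satisfy $D_w=G_\tau\supseteq D_zN$ for every $w\in W(K_s)$ above $y$.

In type (W), $W\to V$ is a Galois cover with group $G_\tau$.
Consider those covers $W/H$ of $V$ that are ramified or have no $K$-point above $x$.
By hypothesis, the points $y\in\Gamma\cap V^\circ$ that lift to none of them are dense.
Take such a $y$, a point $w\in W(K_s)$ above it, and put $H=D_w$.
As $y$ lifts to $W/H$, this cover is \'etale and has a $K$-point above $x$.
Its Galois closure $W/H_0$, where $H_0$ is the intersection of the $G_\tau$-conjugates of $H$, is \'etale too.
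So $G_\tau/H_0$ acts freely on the geometric points of $W/H_0$.
Every $g\in I$ fixes a geometric point of $W$, hence $N\subseteq H_0\subseteq H$.
The $K$-point above $x$ gives $D_{hz}\subseteq H$ for some $h\in G_\tau$.
Thus $D_{h^{-1}w}\supseteq D_zN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stated conditions are sufficient by definition.
Conversely, suppose that the points of $\Gamma$ outside a proper closed subset $C$ lift to covers $Y_1,\dots,Y_n$ of degree $\geq2$.
Choose a Galois cover $Z\to X$ with group $G$ that dominates all of them, and a dense open $X^\circ\subseteq X\smallsetminus C$ over which it is \'etale.
Lemma~\ref{lem:move} provides $N_j$ and $U_j$ for each $f_j$. Put
\[
X'=X^\circ\cap\bigcap_{j}f_j^{-1}(U_j),\qquad
\mathcal D=\{D_z : z\in Z(K_s)\text{ lies above a point of }\Gamma\cap X'\}.
\]
Let $D_z$ be a maximal element of $\mathcal D$, with $z$ above $x\in\Gamma\cap X'$.
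The fiber of $f_j$ through $x$ meets $X'$, so by (ii) some element of $\mathcal D$ contains $D_zN_j$.
Maximality gives $N_j\subseteq D_z$ for every $j$. By (i), the cover $Z/D_z$ is admissible.

The point $x$ lifts to some $Y_i=Z/H_i$, so a conjugate of $D_z$ lies in $H_i$, and $Z/D_z$ dominates $Y_i$.
Thus $Z/D_z$ has degree $\geq2$, and it is ramified if $Y_i$ is.
Finally, each element of the finite set $\mathcal D$ lies in a maximal one.
So every point of $\Gamma\cap X'$ lifts to $Z/D$ for a maximal $D\in\mathcal D$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:divisors}]
An admissible cover is \'etale over all the generic fibers, hence over every point of $X$ of codimension one.
By purity of the branch locus it is \'etale. Now apply Theorem~\ref{main}.
\end{proof}

\begin{rema}\label{rem:old}
Let $f\colon X\to S$ be a dominant morphism of normal $K$-varieties whose fibers over a dense set $\Sigma\subseteq S(K)$ are of Hilbert type.
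Then $f$ is a fibration of type (H) for $\Gamma=X(K)\cap f^{-1}(\Sigma)$.
An admissible cover $Y$ maps to a cover $T\to S$ of the same degree, and $Y=X\times_ST$ is \'etale over $X$ if $T$ is \'etale over $S$.
So by Theorem~\ref{main}, if $\Gamma$ is thin or strongly thin, then so is $\Sigma$.
\end{rema}

When the fibrations have no common quotient, the exceptional closed subset in Theorem~\ref{main} can be fixed in advance.
The proof uses the usual construction of a quotient by chains, cf.~\cite[IV.4]{KollarBook}.

\begin{prop}\label{prop:open}
Let $K$ have characteristic zero, let $X$ be a smooth $K$-variety, and let $f_j\colon X\to S_j$, $j=1,\dots,r$, be fibrations with $\bigcap_jK(S_j)=K$.
Then every sufficiently small dense open $U\subseteq X$ has the following property.
Let $L/K$ be finite, and let $\Gamma\subseteq U(L)$ satisfy the hypothesis of Theorem~\ref{main} over $L$. Then:
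\begin{itemize}
\item[{\rm (a)}] $\Gamma$ is empty or dense.
\item[{\rm (b)}] $\Gamma$ is thin if and only if all its points lift to finitely many \'etale covers of $U_L$ of degree $\geq2$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a dense open $X^\circ$ on which each $f_j$ is smooth, with all nonempty fibers geometrically irreducible.
Read the indices $j$ modulo $r$, and let $C_n$ be the scheme of chains $(x_0,\dots,x_n)$ in $X^\circ$ with $f_i(x_{i-1})=f_i(x_i)$ for $1\leq i\leq n$.
The map $C_n\to C_{n-1}$ is smooth, has geometrically irreducible fibers, and has the section $x_n=x_{n-1}$.
So for a geometric point $x$ of $X^\circ$, the scheme $C_n(x)$ of chains starting at $x$ is irreducible.
The closures of their sets of end points form an increasing sequence of irreducible closed sets, which stabilizes at some $R(x)$.
If $x$ and $y$ lie in the same fiber of some $f_j$, then concatenation of chains shows that $R(x)=R(y)$.

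Let $\Omega$ be an algebraic closure of $K(X)$ and $\gamma\in X^\circ(\Omega)$ the generic point.
For $\sigma\in\mathrm{Aut}(\Omega/K(S_j))$ we have $\sigma R(\gamma)=R(\sigma\gamma)=R(\gamma)$.
So the smallest field of definition of $R(\gamma)$ over $K$ lies in every $K(S_j)$, and hence equals $K$.
As $\gamma\in R(\gamma)$, we get $R(\gamma)=X_\Omega$.
Therefore $(x_0,x_n)\colon C_n\to X^\circ\times X^\circ$ is dominant for some $n$, and its image contains a dense open set.
Let $U$ be any dense open subset of the first projection of that set.
Then $C_n(x)$ dominates $X$ for every point $x$ of $U$.

(a) We only use that $\Gamma$ is dense in each fiber through each of its points.
If $x\in\Gamma$, this shows by induction on $n$ that the chains with all entries in $\Gamma$ are dense in $C_n(x)$. Hence $\Gamma$ is dense.

(b) Suppose that a prime divisor $\Delta$ of $X_{\bar K}$ meets $U_{\bar K}$ and dominates no $(S_j)_{\bar K}$.
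The preimage in $X^\circ_{\bar K}$ of the closure of $f_j(\Delta)$ is irreducible and not dense, so it equals $\Delta\cap X^\circ_{\bar K}$.
Thus a chain that starts in $\Delta$ stays in $\Delta$, contrary to the choice of $U$.
By purity, all admissible covers of $X_L$ are therefore \'etale over $U_L$.

Let $\Gamma$ be thin. By Theorem~\ref{main} there are finitely many admissible covers $Y_i$ of degree $\geq2$
such that the set $\Gamma'$ of points of $\Gamma$ that do not lift to them is not dense.
Let $x\in\Gamma'$ and let $V$ be a fiber through $x$.
The pullbacks of the $Y_i$ to $V\cap U_L$ are \'etale and have no $L$-point above $x$.
Hence $(\Gamma\smallsetminus\Gamma')\cap V$ is thin in $V$, and in type (W) it is thin relative to $x$.
So $\Gamma'\cap V$ is dense in $V$. The argument for (a) now shows that $\Gamma'$ is empty. The converse is clear.
\end{proof}

\section{Fibrations in homogeneous spaces}

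\begin{proof}[Proof of Theorem \ref{thm:potential}(a)]
After shrinking $X$ we may assume that it is smooth and that all fibers of the $f_j$ are open subsets of linear homogeneous spaces.
Let $U$ be as in Proposition~\ref{prop:open}.
Over a Hilbertian field of characteristic zero, a linear homogeneous space with a rational point is of Hilbert type \cite[Section 4]{BFP}.
So for every finite $L/K$, all the $f_j$ are of type (H) for $\Gamma=U(L)$.

For $x\in U(\bar K)$, the generic fiber of $C_n(x)\to C_{n-1}(x)$ is open in a linear homogeneous space and has a rational point, so it is unirational.
By induction $C_n(x)$ is unirational, and hence so is $U_{\bar K}$.
By a theorem of Koll\'ar \cite{Kollar}, a smooth unirational variety over an algebraically closed field of characteristic zero
receives a morphism from an open subset of $\Pp^1$ that is surjective on fundamental groups.
Let $c\colon B\to U_L$, with $B\subseteq\Pp^1_L$, be a model of such a morphism over a finite extension $L$.

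Every geometrically connected \'etale cover of $U_L$ pulls back to a geometrically connected cover of $B$, and the other covers have no $L$-point.
As $L$ is Hilbertian, the points of $c(B(L))$ cannot all lift to finitely many \'etale covers of degree $\geq2$.
By Proposition~\ref{prop:open}(b), $U(L)$ is not thin.
\end{proof}

\begin{rema}\label{rem:IGP}
Let $E$ be the free locus of a faithful linear representation over $\Qq$ of a finite group $H$, and let $X=(E\times E)/H$.
By Hilbert's Theorem 90, the fibers of the two projections $X\to E/H$ are open subsets of affine spaces, and both projections are of type (H) for $X(\Qq)$.
The cover $E\times E\to X$ is admissible.
If $X$ is of Hilbert type over $\Qq$, then specializing this cover realizes $H$ as a Galois group over $\Qq$.
\end{rema}

For part (b) we have to ensure that the abelian fibers through the points of $\Gamma$ have dense rational points.
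As in \cite[Section 2]{Xu}, we detect this by the Galois action on division points.

\begin{proof}[Proof of Theorem \ref{thm:potential}(b)]
A polar component of a nonconstant function in $\bigcap_jK(S_j)$ would dominate no $S_j$. So this intersection is $K$, and Proposition~\ref{prop:open} applies.

Consider an $f_j$ whose generic fiber is a torsor under an abelian variety $A$, with class of order $d$.
Over a dense open subset of $S_j$, it extends to a torsor under an abelian scheme $\mathcal A$,
with a morphism $h$ to $\mathcal A$ that satisfies $h(a+x)=da+h(x)$.
Choose a prime $\ell\nmid d$ such that some element of $\Gal(K(S_j))$ acts on $A[\ell]$ without the eigenvalue $1$.
This is possible: if $A_0$ is a good reduction of $A$ over a finite field $\Ff_q$, a Frobenius element will do for any $\ell\nmid dq\,|A_0(\Ff_q)|$.
Let $Y_j$ be the pullback of $[\ell]\colon\mathcal A\to\mathcal A$ along $h$.
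It is finite \'etale over a dense open subset of $X$, and it is connected because $\ell\nmid d$.

Choose a Galois cover $Z\to X$ with group $G$ that generically dominates all these $Y_j$.
Take $U$ as in Proposition~\ref{prop:open}, so small that the above data are defined on $U$ and $Z$ is \'etale over $U$.
For the remaining $f_j$ we also require that the fibers meeting $U$ are linear homogeneous spaces.
Hilbert's irreducibility theorem, applied to the composite of $Z\to X$ with a generically finite dominant map $X\dashrightarrow\Aa^{\dim X}$,
gives a closed point of $U$ whose fiber in $Z$ is connected.
Let $L$ be its residue field. Then the set
\[
\Gamma=\{x\in U(L) : x\text{ lifts to no }(Z/H)(L)\text{ with }H\lneq G\}
\]
is not empty.

Let $x\in\Gamma$ and let $f_j$ be as above. Put $B=\mathcal A_{f_j(x)}$ and $P=h(x)\in B(L)$. We claim that $B(L)$ is dense.
The decomposition group at $x$ is $G$.
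So $\Gal(L)$ is transitive on $[\ell]^{-1}(P)$, and one of its elements acts on $B[\ell]$ without the eigenvalue $1$.
Let $\bar B$ be the quotient of $B$ by the identity component of the closure of $B(L)$.
The image $\bar P$ of $P$ is a torsion point.
As $B[\ell]\to\bar B[\ell]$ is surjective, $\bar B(L)[\ell]=0$, and therefore $[\ell]^{-1}(\bar P)$ has an $L$-point.
But $[\ell]^{-1}(P)$ maps onto $[\ell]^{-1}(\bar P)$, so $\Gal(L)$ is transitive on the latter set. Hence $\bar B=0$, as claimed.

If $V$ is a fiber of any $f_j$ through $x\in\Gamma$, then $V(L)\smallsetminus\Gamma$ is thin relative to $x$, by the definition of $\Gamma$.
So the fibrations with abelian fibers are of type (W) by Lemma~\ref{lem:abelian}, and the others are of type (H) as in part (a).
By Proposition~\ref{prop:open}(a) the set $\Gamma$ is dense, and Corollary~\ref{cor:divisors} finishes the proof.
\end{proof}

\section{A single fibration in abelian varieties}

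In this section $K$ is finitely generated of characteristic zero, $f\colon X\to S$ is a fibration, and $F=K(S)$.
We assume that the generic fiber $X_\eta$ is a torsor under a nonzero abelian variety $A$ over $F$, with class $\xi\in H^1(F,A)$.
Objects over $F$ are tacitly extended to a dense open subset of $S$, and then specialized at its rational points $s$.
For a finite subgroup $W\leq H^1(F,A)$ containing $\xi$, put
\[
W_s=\ker\big(W\to H^1(K,A_s)\big),\qquad \rho(s)=\rk A_s(K)-\rk A(F).
\]
If $X_s(K)\neq\emptyset$, that is, if $\xi\in W_s$, put
\[
\delta_W(s)=\max\{\dim_{\Ff_\ell}W_s[\ell] : \ell\text{ prime},\ \xi\in\ell W_s\}\geq0 .
\]
Relations between thin sets and the condition $\rho(s)>0$ are studied in \cite{CT,LS}. The following result is an equivalence.

\begin{thm}\label{thm:rank}
Assume that $A[\ell]$ is an irreducible $\Gal(F)$-module for every prime $\ell$.
Then $X$ is of Hilbert type if and only if, for every finite subgroup $W\leq H^1(F,A)$ containing $\xi$, the set
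\[
\Sigma_W=\{s\in S(K) : X_s(K)\neq\emptyset\text{ and }\rho(s)>\delta_W(s)\}
\]
is not thin.
\end{thm}

We keep the assumption on $A[\ell]$ for the rest of the section.
An {\em $\ell$-covering} of $X_\eta$ is an $A$-torsor $Y$ with a morphism $\pi\colon Y\to X_\eta$ such that $\pi(a+y)=\ell a+\pi(y)$.
Isomorphisms of $\ell$-coverings are isomorphisms of torsors over $X_\eta$.
Let $\mathcal Y(W,\ell)$ be the set of isomorphism classes of $\ell$-coverings with $[Y]\in W$.

\begin{lemm}\label{lem:count}
The set $\mathcal Y(W,\ell)$ is finite. For $s$ outside a thin set we have $\rho(s)\geq\dim W_s[\ell]$, and if $X_s(K)\neq\emptyset$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] Some point of $X_s(K)$ lifts to no member of $\mathcal Y(W,\ell)$.
\item[{\rm (ii)}] Some $\ell A_s(K)$-orbit in $X_s(K)$ consists of such points.
\item[{\rm (iii)}] $\xi\notin\ell W_s$, or $\rho(s)>\dim W_s[\ell]$.
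\end{itemize}
\end{lemm}

\begin{proof}
A torsor $Y$ admits a map $\pi$ as above exactly when $\ell[Y]=\xi$.
These maps then form a torsor under $A(F)$, on which $\mathrm{Aut}(Y)=A(F)$ acts through multiplication by $\ell$.
Since $A(F)[\ell]=0$, each such $Y$ gives exactly $\ell^{\rk A(F)}$ classes of $\ell$-coverings. This proves finiteness.

The scheme of isomorphisms between two $\ell$-coverings is an $A[\ell]$-torsor.
So by (T1), for $s$ outside a thin set, distinct members of $\mathcal Y(W,\ell)$ have non-isomorphic specializations, and $A_s(K)[\ell]=0$.
Fix such an $s$ with $X_s(K)\neq\emptyset$.
A specialization $Y_s$ has a $K$-point if and only if $[Y]\in W_s$, and the image of $Y_s(K)$ is then a single $\ell A_s(K)$-orbit.
If this orbit contains $x$, then $Y_s$ is isomorphic to the covering $a\mapsto\ell a+x$.
Hence distinct members give distinct orbits.

Thus the number of orbits that lift is $0$ if $\xi\notin\ell W_s$, and is $\ell^{\rk A(F)}\,|W_s[\ell]|$ otherwise.
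The total number of orbits is $\ell^{\rk A_s(K)}$. This proves the equivalence.
The same count for the trivial torsor in place of $X_\eta$ gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We may assume that $S$ is smooth and that $X$ is a torsor under an abelian scheme over $S$.

Suppose that $X$ is of Hilbert type, and fix $W$.
Let $\mathcal P$ consist of the primes dividing $|W|$ and one further prime.
The points of $X(K)$ that lift to no member of $\bigcup_{\ell\in\mathcal P}\mathcal Y(W,\ell)$ form a set that is not thin.
By (T2), neither is its image in $S(K)$.
For $s$ in this image and outside a thin set, condition (iii) holds for every $\ell\in\mathcal P$.
For the further prime it says that $\rho(s)>0$.
Since $W_s[\ell]=0$ for $\ell\notin\mathcal P$, we get $s\in\Sigma_W$.

Conversely, suppose that no $\Sigma_W$ is thin but $X(K)$ is.
Let $\Gamma$ be the union of those $X_s(K)$ that are dense in $X_s$. By Lemma~\ref{lem:abelian}, $f$ is of type (W).
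By Theorem~\ref{main}, the points of $\Gamma$ outside a proper closed subset $C$ lift to finitely many covers $Y$ of degree $\geq2$ that are \'etale over $X_\eta$.

If $Y_\eta$ is not geometrically connected, then $Y\to S$ factors through a cover of degree $\geq2$, and the image of $Y(K)$ in $S(K)$ is thin.
Otherwise, the geometric fundamental group of $Y_\eta$ is a proper open $\Gal(F)$-stable subgroup $\Lambda$ of that of $X_\eta$, which is the full Tate module $TA$.
Choose $\ell$ with $\Lambda+\ell\,TA\neq TA$. Irreducibility of $A[\ell]$ gives $\Lambda\subseteq\ell\,TA$.
The subgroup $\pi_1(Y_\eta)\cdot\ell\,TA$ of $\pi_1(X_\eta)$ then defines an intermediate cover that is geometrically isomorphic to multiplication by $\ell$.
The action $(a,x)\mapsto\ell a+x$ lifts uniquely to this cover over $\bar F$, hence over $F$, and makes it an $\ell$-covering.

So there are a thin set $T\subseteq S(K)$, a finite subgroup $W\ni\xi$ and a finite set $\mathcal P$ of primes with the following property:
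every point of $\Gamma$ outside $C\cup f^{-1}(T)$ lifts to $\bigcup_{\ell\in\mathcal P}\mathcal Y(W,\ell)$.
Choose $s\in\Sigma_W\smallsetminus T$ such that $X_s\not\subseteq C$, Lemma~\ref{lem:count} applies for all $\ell\in\mathcal P$, and $A_s[2]$ is irreducible.
These conditions exclude only a thin set.
Then $A_s$ is simple and of positive rank, so $X_s(K)$ is dense and lies in $\Gamma$.
For each $\ell\in\mathcal P$ there is an orbit as in (ii).
By the Chinese remainder theorem, these orbits intersect in an orbit of $nA_s(K)$, where $n=\prod_{\ell\in\mathcal P}\ell$.
This orbit is dense in $X_s$, so it has a point outside $C$. That is a contradiction.
\end{proof}

\begin{coro}
Assume moreover that for each prime $\ell$, either $\xi\notin\ell H^1(F,A)$,
or every element of order $\ell$ of $H^1(F,A)$ specializes to zero only on a thin set.
If $\xi=0$, then $X$ is of Hilbert type if and only if $\{s : \rho(s)>0\}$ is not thin.
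If $\xi\neq0$, then $X$ is of Hilbert type if and only if $f(X(K))$ is not thin.
\end{coro}

\begin{proof}
For each $W$, the assumption gives $\delta_W(s)=0$ outside a thin set.
If $0\neq\xi\in W_s$, then Lemma~\ref{lem:count}, for a prime dividing the order of $\xi$, gives $\rho(s)\geq1$ outside a thin set.
\end{proof}

\begin{rema}\label{rem:jump}
Let $X\to\Pp^1$ be a geometrically simply connected elliptic surface over a number field, of positive generic rank and with all $A[\ell]$ irreducible.
Its base and almost all its fibers have the weak Hilbert property.
By Theorem~\ref{thm:rank}, $X$ can have that property only if the rank jumps on a set that is not thin. This is not known in general.
\end{rema}

\section{Algebraic groups of Hilbert type}

An {\em algebraic group} is a smooth connected group scheme of finite type over a field. A unirational one is linear, by Chevalley's theorem.
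We begin with the counterexample.

\begin{proof}[Proof of Theorem \ref{thm:groups}(b)]
For $c\in K\smallsetminus K^p$ put $Q_c(x)=\sum_{i=1}^{p-1}c^ix_i^p$, and let $V_c\subseteq\Ga^p$ be the group defined by $x_0-x_0^p=Q_c(x)$.
The substitution $(x_0,x_1,\dots,x_{p-1})=(ct_{p-1},t_0,\dots,t_{p-2})$ turns this equation into $\sum_{i=0}^{p-1}c^it_i^p=t_{p-1}$.
By \cite[VI.5]{Oesterle}, $V_c$ is therefore isomorphic to $R_{K(c^{1/p})/K}\Gm/\Gm$, which is open in $\Pp^{p-1}$.

Let $G$ be the quotient of $V_a\times V_b\times V_{a+b}$ by $\Zz/p\Zz$, embedded diagonally in the $0$-th coordinates.
The three factors embed into $G$ and generate it.
Denote their coordinates by $x_i,y_i,z_i$.
The functions $x_i,y_i,z_i$ with $i\geq1$, together with $w=x_0-y_0$ and $w'=x_0-z_0$, descend to $G$ and satisfy
\begin{equation}\label{eq:G}
w=w^p+Q_a(x)-Q_b(y),\qquad w'=w'^p+Q_a(x)-Q_{a+b}(z).
\end{equation}
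Fix a point of $G(K)$, and use the same letters for the values of these functions at it.
By \eqref{eq:G}, the elements $Q_a(x)$, $Q_b(y)$, $Q_{a+b}(z)$ define the same Artin--Schreier class $\chi\in H^1(K,\Zz/p\Zz)$.
We claim that $\chi$ is unramified along every prime divisor of $\Pp^2_{\Ff_p}$.
It suffices to show that one of the three elements has no pole there.

The total degree of a sum $\sum_{0\leq i,j<p}a^ib^jh_{ij}^p$ with $h_{ij}\in K$ is the maximum of the degrees of its terms.
So the first equation gives $\deg w\geq p\deg w$, and then $\deg Q_a(x)\leq\deg w\leq0$.
This settles the line at infinity.

Let $\varpi\in\Ff_p[a,b]$ be irreducible, with valuation $v$, local ring $O$ and residue field $\kappa$.
The monomials $a^ib^j$ with $0\leq i,j<p$ form a basis of $O$ over $O^p$.
Let $-m$ be the least valuation of $w$, the $x_i$ and the $y_i$, and suppose that $m\geq1$.
The first equation then shows that $\varpi^{pm}w\notin\varpi^pO$. Hence $(p-1)m\leq pm+v(w)\leq p-1$, and $m=1$.
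The same argument applies to the second equation, with the coordinates $a$ and $a+b$.
So $w,w',x_i,y_i,z_i$ have at most simple poles along $\varpi$.

Let $p$ be odd. As $\kappa$ is imperfect and generated by $a$ and $b$, one of these is not a $p$-th power in $\kappa$.
By symmetry we may assume that it is $a$. Differentiation gives
\[
\partial_aw=\sum_{i=1}^{p-1}ia^{i-1}x_i^p .
\]
The left side has valuation at least $-2$, and the right side has valuation $p\min_iv(x_i)$. So all $x_i$ lie in $O$.

Let $p=2$, and write $x,y,z$ for $x_1,y_1,z_1$. The equations read
\[
w=w^2+ax^2+by^2,\qquad w'=w'^2+a(x+z)^2+bz^2 .
\]
Write $\tilde u\in\kappa$ for the residue of $\varpi u$, and let $\alpha,\beta\in\kappa$ be the residues of $\partial_a\varpi,\partial_b\varpi$.
Differentiating, multiplying by $\varpi^2$ and reducing, we find
\[
\tilde x^2=\alpha\tilde w,\qquad \tilde y^2=\beta\tilde w,\qquad (\tilde x+\tilde z)^2=\alpha\tilde w',\qquad \tilde z^2=\beta\tilde w' .
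\]
Multiplying the equations themselves by $\varpi^2$ now gives $\tilde w^2=\theta\tilde w$ and $\tilde w'^2=\theta\tilde w'$, where $\theta=a\alpha+b\beta$.
So $\tilde w=0$, or $\tilde w'=0$, or $\tilde w=\tilde w'$.
In the first case $\tilde x=0$, and in the other two $\tilde z=0$. Thus $x\in O$ or $z\in O$, and the claim is proved.

By purity and the simple connectedness of $\Pp^2_{\bar\Ff_p}$, the class $\chi$ comes from $\Ff_p$.
Hence every point of $G(K)$ lifts to one of the $p$ covers $t-t^p=Q_a(x)+\epsilon$ of $G$, where $\epsilon\in\Ff_p$.
Each of them has degree $p$ and is geometrically isomorphic to $V_a\times V_b\times V_{a+b}$. So $G(K)$ is thin.
\end{proof}

\begin{rema}
The three fibrations $G\to G/V_c$ are of type (H) for the dense set $G(K)$, and no nonconstant function factors through all of them.
So the admissible covers in Theorem~\ref{main} are a real obstruction, even when all fibers through rational points are rational varieties.
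\end{rema}

For part (a) we need a lemma on torsors over the affine line. It is close in spirit to Rosengarten's work on permawound groups \cite{Rosengarten}.
Over a field $k$ of characteristic $p$, call a morphism $\Aa^1_k\to\Aa^1_k$ {\em monomial} if it has the form $t\mapsto\mu t^{p^n}$ with $\mu\in k^\times$ and $n\geq0$.
These maps are universal homeomorphisms, and they are closed under composition.

\begin{lemm}\label{lem:torsors}
Let $k$ be separably closed of characteristic $p$ with $[k:k^p]\leq p$, and let $N$ be a nilpotent unirational algebraic group over $k$.
Then every $N$-torsor over $\Aa^1_k$ becomes trivial after pullback along a monomial map.
\end{lemm}

\begin{proof}
We first show that every element of $\Br(k[t])$ of $p$-power order is killed by a monomial map. By induction it suffices to treat elements of order $p$.
Cartier's exact sequence $0\to\Gm/p\to\Omega^1\to\Omega^1/d\mathcal O\to0$ of \'etale sheaves and the vanishing of $\Pic(k[t])$
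identify $\Br(k[t])[p]$, functorially, with the quotient of $\Omega^1_{k[t]/\Ff_p}$ by the exact forms and the forms $(u^pv^{p-1}-u)\,dv$; cf.~\cite{KOS}.

Write $k=k^p(b)$ with $b\neq0$. After pullback along $t\mapsto t^p$, a form is a sum of terms $ct^n\,db/b$ with $c\in k$.
Monomial maps preserve the shape of such terms, so it suffices to kill a single one.
If $n=0$, the term comes from $\Br(k)=0$.
If $n=pm>0$, write $c=\sum_{i=0}^{p-1}c_i^pb^i$.
The summands with $i\neq0$ give exact forms, so the term is equivalent to $c_0t^m\,db/b$.
We may thus assume that $p\nmid n$ and $c\neq0$.
Choose $\mu\in k$ with $c\mu^n=b$. Then $t\mapsto\mu t^p$ turns the term into $d(bt^{pn})$, as required.

The property asserted in the lemma holds for tori and is preserved by extensions.
The maximal torus of $N$ is central with unipotent quotient, and quotients and derived groups of unirational groups are unirational.
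So we may assume that $N$ is commutative and unipotent.
It is generated by finitely many pointed maps from open subsets of $\Pp^1$, each of which factors through a generalized Jacobian \cite[10.3]{BLR}.
Therefore $N$ is a quotient of $R=R_{B/k}\Gm$ for a finite $k$-algebra $B$.
Let $\Gm^s$ be the maximal torus of $R$. Then $N$ is a quotient of the unipotent group $J=R/\Gm^s$, say $N=J/E$.

The group scheme $E$ has a filtration whose quotients are subgroup schemes of $\Ga$, and every quotient of $\Ga$ is $\Ga$ or trivial.
Hence $H^2_{\rm fppf}(\Aa^1_k,E)=0$, and $H^1(\Aa^1_k,J)\to H^1(\Aa^1_k,N)$ is surjective.
Moreover $H^1(\Aa^1_k,R)=\Pic(B[t])=0$, so the $p$-primary group $H^1(\Aa^1_k,J)$ embeds into $\Br(k[t])^s$, compatibly with pullback.
The first part of the proof now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}(a)]
Let $G$ be a unirational algebraic group over $K$, with identity $e$.
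A {\em parametrization} is a pointed $K$-morphism $\varphi\colon(R,r)\to(G,e)$, where $R$ is open in an affine space.
For dominant $\varphi$, let $G_\varphi\to G$ be the cover whose function field is the separable closure of $K(G)$ in $K(R)$.
Then $\varphi$ lifts to a morphism $\psi\colon R\to G_\varphi$ with geometrically irreducible generic fiber.
Fix a dominant $\varphi$ for which the degree of this cover is minimal, denote the cover by $\pi\colon G'\to G$, and put $e'=\psi(r)$.
Since $K$ is Hilbertian, by (T2) it suffices to prove that $\pi$ has degree one.

{\em Every parametrization lifts to $(G',e')$.}
Let $\varphi_1\colon(R_1,r_1)\to(G,e)$ be one.
The product $\varphi\varphi_1$ is a dominant parametrization, and it lifts to $\psi_1\colon R\times R_1\to G_{\varphi\varphi_1}$.
Restriction to $R\times\{r_1\}$ embeds the function field of $G_{\varphi\varphi_1}$ into $K(G')$.
By minimality we may identify $G_{\varphi\varphi_1}$ with $G'$ in such a way that $\psi_1(\,\cdot\,,r_1)=\psi$.
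Then $\psi_1(r,\,\cdot\,)$ is the required lift.

{\em The map $\pi$ is an \'etale isogeny.}
Take $\varphi_1=\varphi$. For $u\in R(K)$, the map $\psi_1(\,\cdot\,,u)$ shows that $\varphi$ lifts to the pullback of $G'$ under right translation by $\varphi(u)$.
This pullback has the same degree as $G'$, so it is isomorphic to $G'$.
The branch locus is thus invariant under a dense set of translations, and hence empty.
The pullback of $\pi$ along $(g,h)\mapsto\pi(g)\pi(h)$ is finite \'etale over $G'\times G'$, and $\psi_1$ is a section of it over $R\times R$.
As $\psi\times\psi$ has geometrically irreducible generic fiber, this section descends.
So the multiplication of $G$ lifts to a pointed map $m\colon G'\times G'\to G'$.
By uniqueness of pointed lifts, $m$ is associative with identity $e'$.
The map $(g,h)\mapsto(m(g,h),h)$ is a map of connected \'etale covers of equal degree over an automorphism of $G\times G$, so it is an isomorphism.
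Thus $G'$ is a unirational algebraic group, and $\Phi=\ker\pi$ is finite, \'etale and central.

{\em The group $\Phi$ is a $p$-group.}
Let $T'$ be a maximal $K$-torus of $G'$ and $C'$ its centralizer.
Then $C'$ is a nilpotent algebraic group containing $\Phi$, and $C'/T'$ is unipotent.
Put $T=\pi(T')$ and $C=\pi(C')$.
A surjection from a permutation module onto the cocharacter module of $T$ gives a surjection $P\to T$ from a quasi-trivial torus, whose kernel is a torus.
This is a parametrization, so it lifts to the identity component $T'$ of $\pi^{-1}(T)$.
Since its fibers are geometrically integral, $T'\to T$ has degree one. Hence $\Phi$ embeds into $C'/T'$.

{\em Every morphism $\Aa^1_k\to C_k$ lifts to $C'_k$, where $k=K_s$.}
After a translation we may assume that it sends $0$ to $e$.
The subgroup of $C_k$ generated by all such pointed morphisms is Galois stable, so it descends to an algebraic group $H\subseteq C$.
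It is unipotent, because $C_{\bar K}$ is the product of a torus and a unipotent group.
By \cite[Theorem B.3.4]{CGP}, $H$ has a $K$-split normal subgroup such that the quotient is wound over $k$,
that is, it receives no nonconstant morphism from $\Aa^1_k$.
By the definition of $H$ this quotient is trivial.
So $H$ is $K$-split, and hence isomorphic to an affine space as a variety.
The inclusion of $H$ is therefore a parametrization, and it lifts.

{\em The group $\Phi$ is trivial.}
Otherwise $\Phi_k$ contains $\Zz/p\Zz$.
The group $C'_k$ is the centralizer of a cocharacter of $G'_k$, so as a variety it is a direct factor of a dense open subset of $G'_k$ \cite[Proposition 2.1.8]{CGP}.
In particular it is unirational.
By Lemma~\ref{lem:torsors}, some monomial pullback $Y\to\Aa^1_k$ of the Artin--Schreier torsor induces the trivial $C'_k$-torsor.
This gives a $\Zz/p\Zz$-equivariant morphism $Y\to C'_k$, which descends to $c\colon\Aa^1_k\to C_k$.
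The pullback of $C'_k\to C_k$ along $c$ is the $\Phi_k$-torsor induced by $Y$, which is a disjoint union of copies of $Y$.
As $Y$ is connected of degree $p$, it has no section. So $c$ does not lift, contrary to the previous step.
\end{proof}

\end{document}
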